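\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}

\title{Randomness-Optimal Linearity and Homomorphism Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two explicit constructions of algebraic tests whose randomness is optimal up to an additive constant.

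The first applies to any fixed system of linear forms over $\F_p$. It lists $O(p^n)$ configurations in $\F_p^n$, each computable in time $\poly(n)$, on which every product of bounded functions has nearly its true average. As a result, the Blum--Luby--Rubinfeld linearity test, the Reed--Muller tests and the Gowers norm tests can all be run with $n\log p+O(1)$ random bits. The number of queries is unchanged, and on every input the acceptance probability moves by an arbitrarily small constant. The explicit linearity test of Ben-Sasson, Sudan, Vadhan and Wigderson needs $\Theta(\log n)$ more bits.

The second is a three-query homomorphism test with $\log|G|+O(1)$ random bits for every finite group $G$. It is built in time $\poly(|G|)$, works for all target groups at once, and rejects with probability proportional to the distance from a homomorphism. This removes the additive $\log\log|G|$ from the test of Shpilka and Wigderson.

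Earlier explicit tests walk on a Cayley graph, and over abelian groups such tests must pay the extra term. We avoid it by letting the location of a query choose the generator.
\end{abstract}

\tableofcontents

\section{Introduction}

The linearity test of Blum, Luby and Rubinfeld \cite{BLR93} checks whether a function $f:G\to\Gamma$ between groups is a homomorphism. It picks $x,y\in G$ at random and accepts if $f(x)f(y)=f(xy)$. This test and its higher degree relatives are basic components of locally testable codes and PCPs, where the number of possible checks affects the length of the encoding. It is therefore natural to ask how many of the $|G|^2$ checks are needed.

Without regard to efficiency, the answer for a fixed target group is $\Theta(|G|)$. A sound test has to be able to read a constant fraction of the input, and Goldreich and Sudan \cite{GS06} showed that a random set of $O(|G|\log|\Gamma|)$ checks works. Explicit tests have fallen short of this by a factor of at least $\log|G|$, even for $G=\F_2^n$ and $\Gamma=\F_2$, since the work of Ben-Sasson, Sudan, Vadhan and Wigderson \cite{BSVW03}. In terms of random bits, the question is whether an explicit test can use only $\log|G|+O(1)$ of them. We show that it can.

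Section~\ref{sec:intro-patterns} treats $\F_p^n$, where we derandomize every test that queries a fixed linear pattern. Section~\ref{sec:intro-groups} treats arbitrary finite groups. Section~\ref{sec:intro-common} explains what the two constructions have in common, and Section~\ref{sec:open} lists what they leave open. Logarithms are in base $2$ unless marked otherwise.

\subsection{Linear patterns}\label{sec:intro-patterns}

Fix a prime $p$ and nonzero linear forms $L_1,\dots,L_t$ on $\F_p^k$. For a finite $\F_p$-vector space $V$, each form defines a map $L_i:V^k\to V$. We call the elements of $V^k$ \emph{configurations}.

\begin{definition}[Sparsifier]
A multiset $D$ of configurations is an \emph{$\eps$-sparsifier} for $V$ if, for all $f_1,\dots,f_t:V\to[-1,1]$,
\[
\Big|\E_{x\in D}\prod_{i=1}^t f_i(L_ix)-\E_{x\in V^k}\prod_{i=1}^t f_i(L_ix)\Big|\le\eps .
\]
Its \emph{degree} is $\deg D=|D|/|V|$.
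\end{definition}

\paragraph{Applications of sparsifiers.}
The forms $x_1,x_2,x_1+x_2$ give the linearity test. The forms $x_0+\sum_i\omega_ix_i$, with $\omega$ ranging over $\{0,1\}^d$, give the Reed--Muller test over $\F_2$ \cite{AKKLR05} and the Gowers norm test \cite{Sam07}. Letting $\omega$ range over $\F_p^d$ gives a random affine subspace. This last example is universal. After composing the input with a random invertible affine map, any constant-query tester of an affine-invariant property reads only a random affine subspace of constant dimension (see \cite{BGS15} for this canonical form in the linear-invariant setting).

\paragraph{Previous constructions.}
A random multiset of constant degree is a sparsifier. This is the non-uniform derandomization of \cite{GS06,GSh10}, and it gives no efficient way to find the multiset. The explicit linearity test of \cite{BSVW03} takes $x_1$ uniform and $x_2$ from a small-bias set, so its degree is at least $n$ over $\F_p^n$. That loss cannot be avoided by a family that is invariant under translations, since fewer than $n$ directions lie in a hyperplane. For longer patterns the obstruction is worse. Bri\"et and Rao \cite{BR16} proved that a translation-invariant sparsifier for the lines of $\F_p^n$, with small enough error, has degree $\Omega_p(n^{p-1})$.

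\paragraph{Our result.}
We construct sparsifiers whose degree does not depend on $n$.

\begin{theorem}\label{thm:patterns}
Fix $p$, the forms $L_1,\dots,L_t$, and $\eps\in(0,1)$. For every $n$ there is an $\eps$-sparsifier $D$ for $\F_p^n$ of degree at most $(2/\eps)^{2^{O(t)}}$. The size of $D$, and its element with any given index, can be computed deterministically in time $\poly(n)$.
\end{theorem}

A \emph{pattern test} for functions $f:\F_p^n\to\Sigma$, with $\Sigma$ a fixed finite alphabet, picks a uniform configuration $x$ and applies a predicate to $f(L_1x),\dots,f(L_tx)$.

\begin{corollary}\label{cor:tests}
For every pattern test and every fixed $\eps\in(0,1/2)$, the configuration can be sampled in time $\poly(n)$ from $n\log p+O(\log(1/\eps))$ random bits, so that for every $f$ the acceptance probability changes by at most $\eps$. The implied constant depends only on $t$ and $|\Sigma|$.
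\end{corollary}

A function that passes on all configurations still passes with probability one. For linearity over $\F_2$, the original test rejects $f$ with probability at least its distance $\delta$ from the linear functions \cite{BCHKS96}. Ours therefore rejects with probability at least $\delta-\eps$. This remains meaningful when $\delta$ is close to $1/2$, which is the low soundness regime.

\begin{remark}[Optimality]
Suppose that a linearity test over $\F_2^n$ makes $q$ queries and uses $R$ random bits. On the zero function it can reach at most $q2^R$ points. If $q2^R\le2^n/4$ and $n$ is large, then a function that vanishes on these points and is random elsewhere is $1/4$-far from linear with high probability, yet the test cannot tell it from zero. Hence $R\ge n-\log q-2$.
\end{remark}

\paragraph{Proof overview.}
We handle the forms one at a time. Suppose that $D$ is accurate for products involving only $L_1,\dots,L_{m-1}$. To include $L_m$, we shift each configuration by a small-bias element of $\ker L_m$ and apply Cauchy--Schwarz to remove $f_m$. An induction of this shape, with one small-bias shift per stage, underlies the generators for low-degree polynomials of Bogdanov and Viola, Lovett, and Viola \cite{BV10,Lov09,Vio09}.

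Choosing the shift costs $\Theta(\log n)$ bits, and the main point is to get these bits for free. We enlarge the space by a block $K$ of dimension $O(\log n)$, and put a constant-degree sparsifier on $K$. The $K$-coordinate of the $m$-th query is nearly uniform, and we compute from it a \emph{label} that serves as a seed. One step on an expander, starting at the label, then selects the shift. Only this step uses new randomness. Using a small coordinate both as part of a vertex and as a seed is an idea from the zig-zag product \cite{RVW02}.

The difficulty is that the label is determined by the other queries, whose functions might therefore cancel the shift. We take the label to be a polynomial of degree $t$. The estimate of Babai, Nisan and Szegedy \cite{BNS92} then shows that no \emph{product} of functions of the other queries correlates with it. This reduces the problem in dimension $n$ to the same problem in dimension $O(\log n)$. After three reductions the space is small enough for exhaustive search.

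\subsection{Homomorphisms of finite groups}\label{sec:intro-groups}

Theorem~\ref{thm:patterns} has an additive error, so it says nothing about functions very close to the code. Our second result has no such error and applies to all finite groups. We write $\dist$ for relative Hamming distance.

\paragraph{Known tests.}
The test with $2\log|G|$ random bits is sound for all groups \cite{BLR93,BCLR08}. Shpilka and Wigderson \cite{SW06} showed that $y$ may be drawn from any expanding generating set $S$, if one tests for homomorphisms up to a constant factor in $\Gamma$. Wigderson and Xiao \cite{WX08} construct such a set of size $O(\log|G|)$ in polynomial time, which gives $\log|G|+\log\log|G|+O(1)$ bits. Mittal and Roy \cite{MR24} analyze the same test in the low soundness regime for unitary targets. This approach reaches $\log|G|+O(1)$ bits when $G$ has an expanding set of bounded size, as the non-abelian simple groups do. Abelian groups need $|S|=\Omega(\log|G|)$ \cite{AR94}.

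\paragraph{Our result.}
No assumption on $G$ is needed.

\begin{theorem}\label{thm:groups}
There are absolute constants $c,C>0$ and a deterministic polynomial time algorithm which, given the multiplication table of a finite group $G$, outputs a multiset $T$ of at most $C|G|$ pairs in $G\times G$ with the following property. For every group $\Gamma$ and every $f:G\to\Gamma$,
\[
\Pr_{(x,y)\in T}\big[f(x)f(y)\ne f(xy)\big]\ \ge\ c\cdot\dist\big(f,\Hom(G,\Gamma)\big).
\]
\end{theorem}

As far as we know, even the existence of $T$ is new. The counting bound of \cite{GS06} grows with $|\Gamma|$, whereas here one multiset serves all targets, including infinite ones.

\paragraph{Proof overview.}
We cut $G$ into cells of polylogarithmic size, which are either cosets of a subgroup or arcs of cosets of a cyclic subgroup. A bounded-degree expander around each cell certifies that $f$ respects left multiplication by the small set of elements that move points within a cell. Left and right multiplication commute. So, for a generator $s\in S$, the check $f(x)f(s)=f(xs)$ has the same outcome at almost all points $x$ of a cell. It is then enough to perform it once per cell, and each point is responsible for only $O(1)$ generators.

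\subsection{What the two constructions share}\label{sec:intro-common}

Both constructions use polylogarithmically many directions in total but only a bounded number at a typical point. They group the points into small clusters, spread the directions over each cluster, and add a sparse test that ties the cluster together. When the input passes almost all checks, this test forces consistency within a cluster, and that is enough for Theorem~\ref{thm:groups}. For arbitrary inputs there is no consistency to exploit. In Theorem~\ref{thm:patterns} its place is taken by the pseudorandomness of the labels.

\subsection{Open questions}\label{sec:open}

\paragraph{Linear patterns.}
A random sparsifier has degree $O(t/\eps^2)$, and we do not match this dependence on $t$ or $\eps$. We also do not obtain, for Reed--Muller codes of higher degree, a rejection probability proportional to the distance when the distance is $o(1)$. Our field is fixed. For the line-point test over large fields see \cite{BSVW03,HKKSS26}.

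\paragraph{General groups.}
Theorem~\ref{thm:groups} takes time polynomial in $|G|$. For which succinctly described groups can a single check be computed in time $\poly(\log|G|)$? Is there a version for the matrix-valued tests of \cite{MR24}?

\subsection{Outline}

Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:patterns} proves Theorem~\ref{thm:patterns} and Corollary~\ref{cor:tests}. Section~\ref{sec:groups} proves Theorem~\ref{thm:groups} and can be read independently of Section~\ref{sec:patterns}.

\section{Preliminaries}\label{sec:prelim}

Expectations over a multiset count multiplicity. An expectation with no multiset specified is over the whole domain.

\subsection{Expanders}

A regular multigraph is a \emph{$\lambda$-expander} if its random walk operator has norm at most $\lambda$ on functions of mean zero. We use three constructions.
\begin{enumerate}
\item[(E1)] For all $M$ and all $\delta\in(0,1/2)$ there is a $\delta$-expander on $M^2$ vertices of degree $\delta^{-O(1)}$, constructible in time $\poly(M/\delta)$. It is a power of the graph of Gabber and Galil \cite{GG81}.
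\item[(E2)] For all large $M$ there is a $20$-regular $\frac12$-expander on $M$ vertices, constructible in time $\poly(M)$ \cite{Alo21}.
\item[(E3)] Given the multiplication table of $G$, one can find in polynomial time a symmetric multiset $S$ of size $O(\log|G|)$ such that the graph with edges $(x,xs)$, $s\in S$, is a $\frac12$-expander \cite[Theorem 5.1]{WX08}.
\end{enumerate}
Let $F$ be any function on the vertices of a $\frac12$-expander with directed edge multiset $E$. Summing the Poincar\'e inequality over the level sets of $F$ gives
\begin{equation}\label{eq:poincare}
\Pr_{u,v}[F(u)\ne F(v)]\le2\Pr_{(u,v)\in E}[F(u)\ne F(v)].
\end{equation}
If the left side is at most $\gamma$, then $F$ takes a single value on at least a $1-\gamma$ fraction of the vertices.

\subsection{Small-bias shifts}

\begin{claim}\label{claim:shifts}
Let $\delta\in(0,1/2)$, let $N$ be an $\F_p$-vector space with $\dim N\le\delta p^j$, and let $Z=\F_{p^j}^2$. There are $d=\delta^{-O(1)}$ maps $\sigma_1,\dots,\sigma_d:Z\to N$, computable in time $\poly(p^j/\delta)$, such that every nontrivial character $\chi$ of $N$ satisfies
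\[
\E_{z\in Z}\Big|\E_{r\in[d]}\chi(\sigma_r(z))\Big|^2\le2\delta^2 .
\]
\end{claim}

\begin{proof}
Following \cite{AGHP92}, let $\sigma(\alpha,\beta)=(\Tr(\alpha^i\beta))_{0\le i<\dim N}$. The mean of $\chi\circ\sigma$ is the probability that $\alpha$ is a root of a nonzero polynomial of degree less than $\dim N$, so it lies in $[0,\delta]$. Put the expander (E1) on $Z$, and let $\sigma_r(z)$ be the value of $\sigma$ at the $r$-th neighbor of $z$. The mean of $\chi\circ\sigma$ contributes at most $\delta^2$ to the left side. So does its component of mean zero.
\end{proof}

\subsection{Product tests}

Fix the forms $L_1,\dots,L_t$. If two of them are proportional, the corresponding factors of a product can be merged. So we assume that no two are proportional.

For $0\le m\le t$, let $\T_m(V)$ be the convex hull of the functions $x\mapsto c\prod_{i\le m}f_i(L_ix)$ on $V^k$, where $c\in[-1,1]$ and $f_i:V\to[-1,1]$. This class is closed under products, negation, averaging and translation of the argument. In particular,
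\begin{equation}\label{eq:square}
A,B\in\T_m(V)\quad\Longrightarrow\quad\tfrac14(A-B)^2=\tfrac14A^2+\tfrac14B^2+\tfrac12(-AB)\in\T_m(V).
\end{equation}
We identify $(K\times U)^k$ with $K^k\times U^k$. Fixing one of the two arguments of a function in $\T_m(K\times U)$ leaves a function in $\T_m(U)$ or $\T_m(K)$.

\begin{definition}
A multiset $D$ of configurations in $V^k$ is \emph{$(m,\alpha)$-accurate} if $|\E_DF-\E F|\le\alpha$ for all $F\in\T_m(V)$. It is \emph{$\beta$-balanced} if $|\E_{x\in D}f(L_ix)-\E f|\le\beta$ for all $i\in[t]$ and all $f:V\to[-1,1]$.
\end{definition}

Thus an $\eps$-sparsifier is a $(t,\eps)$-accurate multiset, and it is also $\eps$-balanced. The next two claims supply our starting points.

\begin{claim}\label{claim:random}
For every $V$ and $\eps\in(0,1)$ there is an $\eps$-sparsifier of degree at most $5t/\eps^2$. For fixed forms and fixed $\eps$, one can be found in time $\exp(O(|V|\log|V|))$.
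\end{claim}

\begin{proof}
By multilinearity it suffices to consider the $2^{t|V|}$ tuples of functions with values in $\{-1,1\}$. Sample $M=\lceil2(t|V|+1)/\eps^2\rceil$ independent configurations. By Hoeffding's inequality each tuple fails with probability at most $2e^{-M\eps^2/2}<2^{-t|V|}$. So a good multiset exists, and exhaustive search finds one.
\end{proof}

\begin{claim}\label{claim:base}
If $\dim U\ge k$, there is a $0$-balanced multiset of degree $1$ in $U^k$ whose elements are computable in time $\poly(\dim U)$.
\end{claim}

\begin{proof}
Write $U$ as a direct sum of fields whose degrees over $\F_p$ lie in $[k,2k-1]$. Let $\theta$ act on each summand as multiplication by an element that generates it as a field. Take the configurations $(u,\theta u,\dots,\theta^{k-1}u)$ for $u\in U$. The form $L_i$ sends such a configuration to $P_i(\theta)u$, where $P_i$ is a nonzero polynomial of degree less than $k$. The map $P_i(\theta)$ is invertible.
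\end{proof}

\section{Constant-degree sparsifiers for linear patterns}\label{sec:patterns}

The core of this section is a reduction from dimension $n$ to dimension $\Theta(\log n)$.

\begin{theorem}\label{thm:reduction}
Fix $\eps\in(0,1)$ and let $\delta=(\eps/9)^{2^t}/(t+7)$. For all large $n$ there is an integer $n'=\Theta(\log n)$ with the following property. Every $\delta^2$-sparsifier $T$ for $\F_p^{n'}$ yields an $\eps$-sparsifier for $\F_p^n$ of degree $(\delta^{-O(1)}\deg T)^t$. Each of its elements is computed in time $\poly(n)$ from $t$ elements of $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}, assuming Theorem~\ref{thm:reduction}]
If $n$ is below a constant depending on the fixed parameters, use Claim~\ref{claim:random}. Otherwise apply Theorem~\ref{thm:reduction} three times. What remains is to find a sparsifier with error $(\eps/2)^{2^{O(t)}}$ for a space of dimension $O(\log\log\log n)$. That space has $(\log\log n)^{O(1)}$ points, so Claim~\ref{claim:random} finds the sparsifier in time $n^{o(1)}$. Its degree is $(2/\eps)^{2^{O(t)}}$, and each of the three reductions preserves a bound of this form.
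\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tests}]
The indicator of acceptance is a sum of at most $|\Sigma|^t$ products of indicators, one for each accepted list of answers. Let $D$ be a sparsifier with error $\eps/(2|\Sigma|^t)$. Choose its index by reducing a random integer with $\lceil\log|D|\rceil+\lceil\log(2/\eps)\rceil$ bits modulo $|D|$. This is within $\eps/2$ of uniform in total variation.
\end{proof}

\subsection{The construction}

Let $j$ be the least integer with $\delta p^j\ge kn$, and put $Z=\F_{p^j}^2$. Let $Q=p^b$ be the least power of $p$ such that
\begin{equation}\label{eq:Q}
|Z|\cdot(t/Q)^{1/2^t}\le\delta^2 .
\end{equation}
Then $|Z|\le Q\le\poly(n)$. We set $K=\F_Q^t$ and $n'=\dim_{\F_p}K=tb=\Theta(\log n)$.

\begin{definition}[Label]
Fix a surjective $\F_p$-linear map $\pi:\F_Q\to Z$. The \emph{label} of $a=(a_1,\dots,a_t)\in K$ is $z(a)=\pi(a_1a_2\cdots a_t)$.
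\end{definition}

Let $T$ be a $\delta^2$-sparsifier for $K$.

\begin{definition}[Extension]
Let $m\in[t]$, let $\dim U\le n$, and let $D$ be a multiset in $U^k$. Let $\sigma_1,\dots,\sigma_d$ be the maps of Claim~\ref{claim:shifts} for the space $N=\{x\in U^k:L_mx=0\}$. The \emph{$m$-th extension} of $D$ is the multiset in $(K\times U)^k$ given by
\[
D'=\big\{\big(e,\ x+\sigma_r(z(L_me))\big)\ :\ e\in T,\ x\in D,\ r\in[d]\big\}.
\]
\end{definition}

Note that $\deg D'=d\cdot\deg T\cdot\deg D$. The size of $K$ does not enter, because the space has grown by the same factor.

\begin{lemma}\label{lem:step}
If $D$ is $\beta$-balanced and $(m-1,\alpha)$-accurate, then its $m$-th extension is $(\beta+\delta^2)$-balanced and $(m,\ \beta+2\sqrt\alpha+7\delta)$-accurate.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}, assuming Lemma~\ref{lem:step}]
For large $n$ we can write $\F_p^n=K^t\times U_0$ with $\dim U_0\ge k$. Let $D_0$ be the multiset in $U_0^k$ from Claim~\ref{claim:base}. It is $(0,0)$-accurate, as $\T_0$ consists of constants. For $m=1,\dots,t$, let $D_m$ be the $m$-th extension of $D_{m-1}$.

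By Lemma~\ref{lem:step}, $D_m$ is $m\delta^2$-balanced and $(m,\alpha_m)$-accurate, where $\alpha_0=0$ and
\[
\alpha_m=2\sqrt{\alpha_{m-1}}+\xi,\qquad\xi=(t+7)\delta=(\eps/9)^{2^t}.
\]
Induction gives $\alpha_m\le9\xi^{1/2^m}$, so $D_t$ is an $\eps$-sparsifier. Its degree is $(d\deg T)^t$. An element of $D_t$ is specified by a point of $U_0$, together with $t$ elements of $T$ and $t$ elements of $[d]$. All fields involved have size $\poly(n)$, so the element can be computed in time $\poly(n)$.
\end{proof}

\subsection{A roadmap for one extension}

Fix $m,U,D$ as in Lemma~\ref{lem:step}, and a function $\Phi\in\T_{m-1}(K\times U)$. We compare three averages of $\Phi$, each of which keeps the $m$-th query fixed:
\begin{align*}
\Phi_1(e,x)&=\E\big[\Phi(e',x)\ \big|\ e'\in T,\ L_me'=L_me\big],\\
\Phi_2(e,x)&=\E\big[\Phi(e',x)\ \big|\ e'\in K^k,\ L_me'=L_me\big],\\
\Phi_3(e,x)&=\E_{y\in N}\Phi_2(e,x+y).
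\end{align*}
The first is defined for $e\in T$, and the other two for all $e\in K^k$. All three depend on $e$ only through $L_me$. The functions $\Phi_2$ and $\Phi_3$ are averages of translates of $\Phi$, so they lie in $\T_{m-1}(K\times U)$. Also $\Phi_1(e,\cdot)\in\T_{m-1}(U)$ for each $e\in T$.

Define the shift operator and a norm by
\[
(\mathsf M\Theta)(e,x)=\E_{r\in[d]}\Theta\big(e,\ x+\sigma_r(z(L_me))\big),\qquad\|\Theta\|^2=\E_{e\in T}\ \E_{x\in U^k}\Theta(e,x)^2 .
\]
For each $e$, the operator $\mathsf M$ averages translations in $x$. Hence it does not increase this norm.

The proof has two parts. The first says that $T$ may be replaced by all of $K^k$. The second says that the $d$ shifts may be replaced by all of $N$.

\begin{claim}\label{claim:one}
$\|\Phi_1-\Phi_2\|^2\le4\delta^2$.
\end{claim}

\begin{claim}\label{claim:two}
$\|\mathsf M\Phi_2-\Phi_3\|^2\le10\delta^2$.
\end{claim}

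\begin{proof}[Proof of Lemma~\ref{lem:step}]
We start with balance. Let $i\in[t]$ and $f:K\times U\to[-1,1]$. Fix $e$ and $r$. Replacing $x\in D$ by a uniform $x$ changes the mean of $f(L_ie,\,L_ix+L_i\sigma_r(z(L_me)))$ by at most $\beta$. After this replacement the shift has no effect, and the mean is a function of $L_ie$ alone. Replacing $e\in T$ by a uniform $e$ costs at most $\delta^2$ more.

For accuracy, it suffices to treat $F=g\Phi$, where $\Phi\in\T_{m-1}(K\times U)$ and $g$ is a $[-1,1]$-valued function of $(L_me,L_mx)$. The shifts lie in $N$, so they do not change $g$. Both $g$ and the shifts depend on $e$ only through $L_me$. Conditioning on $L_me$ therefore gives
\[
\E_{D'}F=\E_{T\times D}[g\cdot\mathsf M\Phi]=\E_{T\times D}[g\cdot\mathsf M\Phi_1].
\]
Under the uniform distribution, $\Phi_3$ is the conditional expectation of $\Phi$ given $(L_me,L_mx)$. So $\E F=\E[g\Phi_3]$. Since $g\Phi_3$ is a function of $(L_me,L_mx)$ with values in $[-1,1]$, the balance of $D$ and $T$ gives $|\E_{T\times D}[g\Phi_3]-\E F|\le\beta+\delta^2$. By Cauchy--Schwarz,
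\begin{equation}\label{eq:cs}
\Big|\E_{D'}F-\E F\Big|\le\beta+\delta^2+\Big(\E_{T\times D}(\mathsf M\Phi_1-\Phi_3)^2\Big)^{1/2}.
\end{equation}

For each $e\in T$, both $(\mathsf M\Phi_1)(e,\cdot)$ and $\Phi_3(e,\cdot)$ lie in $\T_{m-1}(U)$. By \eqref{eq:square} and the accuracy of $D$,
\[
\E_{T\times D}(\mathsf M\Phi_1-\Phi_3)^2\le4\alpha+\|\mathsf M\Phi_1-\Phi_3\|^2 .
\]
By Claims~\ref{claim:one} and~\ref{claim:two},
\[
\|\mathsf M\Phi_1-\Phi_3\|\le\|\Phi_1-\Phi_2\|+\|\mathsf M\Phi_2-\Phi_3\|\le(2+\sqrt{10})\delta\le6\delta .
\]
So the right side of \eqref{eq:cs} is at most $\beta+2\sqrt\alpha+7\delta$.
\end{proof}

\subsection{Removing the inner sparsifier}

\begin{proof}[Proof of Claim~\ref{claim:one}]
Fix $x$ and omit it from the notation. On $T$, the function $h=(\Phi_1-\Phi_2)/2$ is a function of $L_me$ with values in $[-1,1]$. Extend it to $K^k$ as a function of $L_me$, giving it the value zero on the points of $K$ that $T$ misses. On $T$, the function $\Phi_1$ is the conditional expectation of $\Phi$ given $L_me$. Hence
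\[
\E_T(\Phi_1-\Phi_2)^2=2\E_T[h(\Phi_1-\Phi_2)]=2\Big(\E_T[h\Phi]-\E_T[h\Phi_2]\Big).
\]
The functions $h\Phi$ and $h\Phi_2$ lie in $\T_m(K)$ and have the same mean over $K^k$. As $T$ is a $\delta^2$-sparsifier, their means over $T$ differ by at most $2\delta^2$. Averaging over $x$ proves the claim.
\end{proof}

\subsection{The labels look independent}

Claim~\ref{claim:two} rests on the following property of the labels.

\begin{lemma}\label{lem:label}
For every family $(\Psi_w)_{w\in Z}$ of functions in $\T_{m-1}(K)$,
\[
\Big|\E_{e\in K^k}\Psi_{z(L_me)}(e)-\E_{e\in K^k}\ \E_{w\in Z}\Psi_w(e)\Big|\le\delta^2 .
\]
\end{lemma}

\begin{proof}[Proof of Claim~\ref{claim:two}]
For $w\in Z$ and $e\in K^k$, put
\[
R_w(e)=\E_{x\in U^k}\Big(\E_{r\in[d]}\Phi_2(e,x+\sigma_r(w))-\Phi_3(e,x)\Big)^2 .
\]
By \eqref{eq:square}, $R_w/4\in\T_{m-1}(K)$. Moreover $R_{z(L_me)}(e)$ is a function of $L_me$ with values in $[0,4]$. Using first the balance of $T$ and then Lemma~\ref{lem:label},
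\[
\|\mathsf M\Phi_2-\Phi_3\|^2=\E_{e\in T}R_{z(L_me)}(e)\le\E_{e\in K^k}R_{z(L_me)}(e)+4\delta^2\le\E_{e\in K^k}\ \E_{w\in Z}R_w(e)+8\delta^2 .
\]
Fix $e$ and write $\Phi_2(e,\cdot)=\sum_\chi a_\chi\chi$, where $\chi$ runs over the characters of $U^k$. Then $\Phi_3(e,\cdot)$ is the part of this sum with $\chi$ trivial on $N$. By Parseval's identity and Claim~\ref{claim:shifts},
\[
\E_{w}R_w(e)=\sum_{\chi|_N\ne1}|a_\chi|^2\,\E_{w}\Big|\E_r\chi(\sigma_r(w))\Big|^2\le2\delta^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
Fourier inversion on $Z$ gives
\[
\Psi_{z(L_me)}(e)=\sum_{\chi}\chi(z(L_me))\,\E_{w}\overline{\chi(w)}\,\Psi_w(e).
\]
The trivial character contributes $\E_w\Psi_w(e)$. For any other $\chi$, the function $\psi=\chi\circ\pi$ is a nontrivial additive character of $\F_Q$. By \eqref{eq:Q} and convexity, it is enough to show that for all $f_i:K\to[-1,1]$,
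\begin{equation}\label{eq:bns}
\Big|\E_{e\in K^k}\chi(z(L_me))\prod_{i<m}f_i(L_ie)\Big|\le(t/Q)^{1/2^t}.
\end{equation}

For each $i\in[t]$ choose $v_i\in\F_p^k$ with $L_mv_i=1$. For $i<m$ we also require $L_iv_i=0$, which is possible because $L_i$ and $L_m$ are not proportional. Since $K=\F_Q^t$, a configuration $e$ is a tuple $(e^1,\dots,e^t)$ with $e^i\in\F_Q^k$, and the forms act on each $e^i$ separately. We sample it as $e^i=y^i+c_iv_i$, where $y^i$ is uniform in the kernel of $L_m$ on $\F_Q^k$ and $c_i$ is uniform in $\F_Q$. Then $L_me=(c_1,\dots,c_t)$, and for $i<m$ the point $L_ie$ does not depend on $c_i$.

After fixing $y^1,\dots,y^t$, the average in \eqref{eq:bns} has the form
\[
\Lambda=\E_{c\in\F_Q^t}\psi(c_1\cdots c_t)\prod_{i=1}^tg_i(c),
\]
where $|g_i|\le1$ and $g_i$ does not depend on $c_i$. We now argue as in \cite{BNS92}. Apply Cauchy--Schwarz $t$ times, where the $i$-th application duplicates $c_i$ and removes the copies of $g_i$. This gives
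\[
|\Lambda|^{2^t}\le\E_{c,c'}\psi\Big(\prod_{i=1}^t(c_i-c_i')\Big)=\Pr\Big[\prod_{i<t}(c_i-c_i')=0\Big]\le\frac tQ .\qedhere
\]
\end{proof}

\section{Homomorphism tests for all finite groups}\label{sec:groups}

In this section all implied constants are absolute. We may assume that $|G|$ is larger than any given constant, since otherwise $T=G\times G$ works. A pair $(x,y)$ \emph{passes} if $f(x)f(y)=f(xy)$, and \emph{fails} otherwise.

We construct five nonempty multisets $T_1,\dots,T_5$, each of size $O(|G|)$, together with a set $A\subseteq G$ and an expanding multiset $S$ as in (E3). Given $f$, let $\rho$ be the largest fraction of failing pairs in any $T_i$. The analysis has three steps.

\begin{lemma}\label{lem:left}
$\Pr_{a\in A,\,y\in G}[(a,y)\text{ fails}]\le100\rho$.
\end{lemma}

\begin{lemma}\label{lem:right}
$\Pr_{x\in G,\,s\in S}[(x,s)\text{ fails}]=O(\rho)$.
\end{lemma}

\begin{lemma}\label{lem:decode}
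Let $\delta=\Pr_{x\in G,\,s\in S}[(x,s)\text{ fails}]$. If $36\delta+\rho<1$, then $\dist(f,\Hom(G,\Gamma))\le4\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, assuming these lemmas]
If $\rho$ is below a small absolute constant, the lemmas give $\dist(f,\Hom(G,\Gamma))=O(\rho)$. For larger $\rho$ this bound is trivial. Repeat each $T_i$ until its size is $\Theta(|G|)$, and let $T$ be the union. Then the fraction of failing pairs in $T$ is $\Omega(\rho)$.
\end{proof}

By repeating some pairs once more we can make $|T|$ a power of two. The test then uses $\log|G|+O(1)$ random bits.

\subsection{Cutting the group into cells}

Let $\ell=\lceil\log_3|G|\rceil$.

\begin{claim}\label{claim:cells}
In polynomial time one can find sets $1\in A\subseteq W\subseteq G$, a partition of $G$ into cells, and a point $x_P$ in each cell $P$, such that:
\begin{enumerate}
\item $|A|\ge\ell$, $\;|W|\le\min(2|A|,10\ell^2)$, and every cell has at least $|A|/5$ points;
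\item $P\subseteq Ay\subseteq Wx_P$ for every cell $P$ and every $y\in P$;
\item every right translate of a cell meets at most three cells.
\end{enumerate}
\end{claim}

\begin{proof}
Let $q$ be the largest prime power dividing $|G|$, and let $p$ be its prime. Then $|G|$ divides $\mathrm{lcm}(1,\dots,q)$, which is at most $3^q$ \cite{Han72}. Hence $q\ge\ell$.

Suppose that $p\le10\ell$. The least power of $p$ that is at least $\ell$ divides $|G|$ and is at most $10\ell^2$. By Sylow's theorem there is a subgroup $K$ of that order. To find it, start from the trivial subgroup and repeatedly adjoin an element of its normalizer that has order $p$ modulo the current subgroup. Take $A=W=K$, and let the cells be the cosets $Ky$.

Suppose that $p>10\ell$. Let $g$ have order $p$. Each coset $\langle g\rangle y$ is a cycle under left multiplication by $g$. Cut it into arcs with between $\ell$ and $2\ell$ points, and let these be the cells. Take $A=\{g^i:|i|\le2\ell\}$ and $W=\{g^i:|i|\le4\ell\}$. The first two items are immediate, for any choice of the points $x_P$. A right translate of a cell is an arc with at most $2\ell$ points, which gives the third.
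\end{proof}

In particular there are at most $5|G|/|A|$ cells. Let $S$ be the multiset from (E3), repeated if necessary so that $|A|\le|S|=O(|A|)$. Next we spread the generators over each cell.

\begin{claim}\label{claim:reps}
In polynomial time one can choose a point $y_{P,s}\in P$, for every cell $P$ and every $s\in S$, so that each element of $G$ occurs $O(1)$ times among the points $y_{P,s}$ and $y_{P,s}s$.
\end{claim}

\begin{proof}
We choose the points one at a time. The \emph{load} of an element is its number of occurrences so far. The total load on a cell $P'$ never exceeds $4|S|$. Indeed, it receives $|S|$ points $y_{P',s}$, and for each $s$ at most three cells meet $P's^{-1}$.

When we treat $(P,s)$, the total load on $P$ is at most $4|S|$, and the total load on $Ps$ is at most $12|S|$. So for some $y\in P$ the loads of $y$ and $ys$ add up to at most $16|S|/|P|=O(1)$. Take $y_{P,s}=y$. A load is increased only when it is below this constant, so all loads stay bounded.
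\end{proof}

\subsection{The checks}

Let $E$ be the set of directed edges of the expander (E2) on $W$. Define the multisets
\begin{align*}
T_1&=\{(uv^{-1},\,vx_P):\ P\text{ a cell},\ (u,v)\in E\},\\
T_2&=\{(uv^{-1},\,vw^{-1}):\ (u,v)\in E,\ w\in W\},\\
T_3&=\{(uv^{-1},\,vw^{-1}):\ u,v,w\in W\},\\
T_4&=\{(y_{P,s},\,s):\ P\text{ a cell},\ s\in S\}.
\end{align*}
By Claim~\ref{claim:cells}, $T_1$ and $T_4$ have size $O(|G|)$, while $T_2$ and $T_3$ have size $O(\ell^6)=O(|G|)$.

Finally, $T_5$ consists of one pair $(x,y_x)$ for each $x\in G$, chosen so that each element occurs at most three times as $y_x$ and at most three times as $xy_x$. This can be done greedily, because each of the two conditions excludes fewer than $|G|/3$ choices of $y_x$.

\subsection{Consistency within a cell}

The next proof uses an auxiliary vertex $w$ as in the cone argument for the complete simplicial complex \cite{MW09}.

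\begin{proof}[Proof of Lemma~\ref{lem:left}]
For a cell $P$ and $w\in W$, define $F_{P,w}:W\to\Gamma$ by
\[
F_{P,w}(u)=f(uw^{-1})^{-1}f(ux_P).
\]
If $(uv^{-1},vx_P)$ and $(uv^{-1},vw^{-1})$ both pass, then $F_{P,w}(u)=F_{P,w}(v)$. By $T_1$ and $T_2$, this equality is violated with probability at most $2\rho$ over $P$, $w$ and $(u,v)\in E$. By \eqref{eq:poincare}, it is violated with probability at most $4\rho$ when $u$ and $v$ are independent.

Conversely, if $F_{P,w}(u)=F_{P,w}(v)$ and $(uv^{-1},vw^{-1})$ passes, then
\[
f(ux_P)=f(uw^{-1})F_{P,w}(v)=f(uv^{-1})f(vw^{-1})F_{P,w}(v)=f(uv^{-1})f(vx_P).
\]
Taking $T_3$ into account, $(uv^{-1},vx_P)$ fails for at most a $5\rho$ fraction of the triples $(P,u,v)$. There are at most $(5|G|/|A|)\cdot|W|^2\le20|G||A|$ triples.

Given $a\in A$ and $y\in G$, let $P$ be the cell of $y$, and put $u=ayx_P^{-1}$ and $v=yx_P^{-1}$. Both lie in $W$ by Claim~\ref{claim:cells}, and $(uv^{-1},vx_P)=(a,y)$. So distinct failing pairs $(a,y)$ give distinct failing triples, and there are at most $100\rho|G||A|$ of them.
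\end{proof}

\subsection{Recovering the Cayley graph test}

\begin{proof}[Proof of Lemma~\ref{lem:right}]
Let $b(y)$ be the number of $a\in A$ for which $(a,y)$ fails. By Lemma~\ref{lem:left}, $\sum_yb(y)\le100\rho|G||A|$.

Fix a cell $P$ and $s\in S$, and write $y=y_{P,s}$. Every $x\in P$ equals $ay$ for a unique $a\in A$. If the three pairs $(y,s)$, $(a,y)$ and $(a,ys)$ pass, then
\[
f(x)f(s)=f(a)f(y)f(s)=f(a)f(ys)=f(xs).
\]
So the number of $x\in P$ for which $(x,s)$ fails is at most $|A|\cdot\mathbf 1[(y,s)\text{ fails}]+b(y)+b(ys)$. Summing over $P$ and $s$ and using Claim~\ref{claim:reps}, the number of failing pairs in $G\times S$ is at most
\[
|A|\,\rho\,|T_4|+O(1)\sum_{y\in G}b(y)=O(\rho|G||A|)=O(\rho|G||S|).\qedhere
\]
\end{proof}

It remains to decode. Except for its last paragraph, the argument is due to Shpilka and Wigderson \cite{SW06}. We include it because it is short.

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
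Fix $g\in G$. The function $x\mapsto f(gx)f(x)^{-1}$ takes the same value at $x$ and $xs$ whenever $(x,s)$ and $(gx,s)$ both pass. So it changes along at most a $2\delta$ fraction of the edges of the Cayley graph. By \eqref{eq:poincare}, it takes some value $h(g)$ on at least a $1-4\delta$ fraction of $G$. Since $12\delta<1$, for all $g,g'$ there is an $x$ with
\[
h(gg')=f(gg'x)f(x)^{-1}=f(gg'x)f(g'x)^{-1}\cdot f(g'x)f(x)^{-1}=h(g)h(g').
\]
Thus $h$ is a homomorphism. By averaging, some $x_0$ satisfies $f(gx_0)=h(g)f(x_0)$ for at least a $1-4\delta$ fraction of all $g$. With $\gamma=h(x_0)^{-1}f(x_0)$, this says that $f(x)=h(x)\gamma$ outside a set $B$ of size at most $4\delta|G|$.

At most $7|B|\le36\delta|G|$ pairs $(x,y)\in T_5$ have one of $x,y,xy$ in $B$, and at most $\rho|G|$ pairs of $T_5$ fail. So some pair of $T_5$ passes and avoids $B$. For this pair, $h(x)\gamma h(y)\gamma=h(x)h(y)\gamma$. Hence $\gamma=1$, and $f$ agrees with $h$ outside $B$.
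\end{proof}

\begin{thebibliography}{BCHKS96}

\bibitem[AGHP92]{AGHP92} N. Alon, O. Goldreich, J. H\aa stad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms} 3 (1992).

\bibitem[AKKLR05]{AKKLR05} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron. Testing Reed--Muller codes. \emph{IEEE Transactions on Information Theory} 51 (2005).

\bibitem[Alo21]{Alo21} N. Alon. Explicit expanders of every degree and size. \emph{Combinatorica} 41 (2021).

\bibitem[AR94]{AR94} N. Alon and Y. Roichman. Random Cayley graphs and expanders. \emph{Random Structures \& Algorithms} 5 (1994).

\bibitem[BCHKS96]{BCHKS96} M. Bellare, D. Coppersmith, J. H\aa stad, M. Kiwi and M. Sudan. Linearity testing in characteristic two. \emph{IEEE Transactions on Information Theory} 42 (1996).

\bibitem[BCLR08]{BCLR08} M. Ben-Or, D. Coppersmith, M. Luby and R. Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. \emph{Random Structures \& Algorithms} 32 (2008).

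\bibitem[BGS15]{BGS15} A. Bhattacharyya, E. Grigorescu and A. Shapira. A unified framework for testing linear-invariant properties. \emph{Random Structures \& Algorithms} 46 (2015).

\bibitem[BLR93]{BLR93} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{Journal of Computer and System Sciences} 47 (1993).

\bibitem[BNS92]{BNS92} L. Babai, N. Nisan and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{Journal of Computer and System Sciences} 45 (1992).

\bibitem[BR16]{BR16} J. Bri\"et and S. Rao. Arithmetic expanders and deviation bounds for sums of random tensors. arXiv:1610.03428 (2016).

\bibitem[BSVW03]{BSVW03} E. Ben-Sasson, M. Sudan, S. Vadhan and A. Wigderson. Randomness-efficient low degree tests and short PCPs via epsilon-biased sets. \emph{STOC} 2003.

\bibitem[BV10]{BV10} A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. \emph{SIAM Journal on Computing} 39 (2010).

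\bibitem[GG81]{GG81} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{Journal of Computer and System Sciences} 22 (1981).

\bibitem[GS06]{GS06} O. Goldreich and M. Sudan. Locally testable codes and PCPs of almost-linear length. \emph{Journal of the ACM} 53 (2006).

\bibitem[GSh10]{GSh10} O. Goldreich and O. Sheffet. On the randomness complexity of property testing. \emph{Computational Complexity} 19 (2010).

\bibitem[Han72]{Han72} D. Hanson. On the product of the primes. \emph{Canadian Mathematical Bulletin} 15 (1972).

\bibitem[HKKSS26]{HKKSS26} P. Harsha, S. Kopparty, M. Kumar, R. Saptharishi and M. Sudan. On derandomizing the line-point low-degree test. arXiv:2611.09183 (2026).

\bibitem[Lov09]{Lov09} S. Lovett. Unconditional pseudorandom generators for low degree polynomials. \emph{Theory of Computing} 5 (2009).

\bibitem[MR24]{MR24} T. Mittal and S. Roy. Derandomized non-abelian homomorphism testing in low soundness regime. arXiv:2405.18998 (2024).

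\bibitem[MW09]{MW09} R. Meshulam and N. Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures \& Algorithms} 34 (2009).

\bibitem[RVW02]{RVW02} O. Reingold, S. Vadhan and A. Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Annals of Mathematics} 155 (2002).

\bibitem[Sam07]{Sam07} A. Samorodnitsky. Low-degree tests at large distances. \emph{STOC} 2007.

\bibitem[SW06]{SW06} A. Shpilka and A. Wigderson. Derandomizing homomorphism testing in general groups. \emph{SIAM Journal on Computing} 36 (2006).

\bibitem[Vio09]{Vio09} E. Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Computational Complexity} 18 (2009).

\bibitem[WX08]{WX08} A. Wigderson and D. Xiao. Derandomizing the Ahlswede--Winter matrix-valued Chernoff bound using pessimistic estimators, and applications. \emph{Theory of Computing} 4 (2008).

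\end{thebibliography}

\end{document}
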